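\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\title{Idempotents, compactness and free semimodules of measures}
\author{Claude}
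\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a compact Hausdorff semimodule over a compact semiring $S$ admits integration against the $S$-valued measures on Boolean spaces if, and only if, its additive idempotents form a Lawson semilattice. When $S$ itself has this property, for instance when it is finite or profinite, we describe the free such semimodule on an arbitrary compact Hausdorff space. It consists of finitely additive measures, taken up to infinitesimal displacements of mass. Three consecutive displacements always suffice, and two may not. This extends Reggio's representation of free profinite semimodules to a wider class of semirings, to all compact Hausdorff spaces, and to the largest possible class of compact semimodules.

As applications we determine, for every semiring, the algebras for the codensity monad on sets induced by the finite semimodules, and we characterise the quotients of profinite Abelian monoids.
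\end{abstract}

\section{Introduction}\label{s:intro}
A \emph{compact semiring} is a semiring with a compact Hausdorff topology for which both operations are jointly continuous, and \emph{compact semimodules} over it are defined in the same way. The additive idempotents of a compact semimodule form a compact semilattice. We call the semimodule \emph{Lawson} if every point of this semilattice has a neighbourhood basis of subsemilattices. This is always the case when the underlying space is \emph{Boolean}, i.e.\ has a basis of clopens.
Reggio \cite[Theorem 4.1]{Reggio} proved that, for $S$ finite, the algebra $\M(X,S)$ of finitely additive $S$-valued measures on a Boolean space $X$ is the free profinite $S$-semimodule on $X$. He also gave a version for profinite $S$ and jointly continuous actions \cite[Theorem 3.10]{Reggio}.
Our main result, Theorem \ref{t:main}, describes the free \emph{Lawson} $S$-semimodule on any \emph{compact Hausdorff} space $X$, for any compact semiring $S$ which is Lawson as a semimodule over itself. Its elements are the $S$-valued measures on the power set of $X$, up to infinitesimal displacements of mass. For $X$ Boolean, it is $\M(X,S)$.

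The result is sharp in three respects. Firstly, the class of semimodules cannot be enlarged: a compact semimodule with respect to which all the algebras $\M(X,S)$ have the universal property is necessarily Lawson (Theorem \ref{t:integration}). Secondly, $\M(X,S)$ is free among \emph{all} compact semimodules precisely when $X$ is finite or $S$ is a ring (Theorem \ref{t:dichotomy}). Finally, any finite sequence of displacements can be replaced by three (Proposition \ref{p:three}), and three are needed already for a semiring with five elements (Example \ref{ex:three}).

Our motivation for leaving the profinite setting comes from codensity monads \cite{KG}, which underlie the profinite methods of language theory \cite{Bojanczyk,CAMU,GPR}. The free profinite $S$-semimodules on sets define such a monad, but its algebras need not be profinite. For the two-element lattice $\two$, Day \cite{Day} and Wyler \cite{Wyler} showed that they are the continuous lattices, that is, the Lawson semilattices. In Theorem \ref{t:algebras} we identify these algebras for an arbitrary semiring. The case of the natural numbers leads to an intrinsic description of the quotients of profinite Abelian monoids (Theorem \ref{t:monoids}).

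Two extreme cases of our results were already understood. For rings one obtains the classical free profinite modules \cite[Chapter 5]{RZ}. On the idempotent side there is, besides the work of Day and Wyler, the description by Nykyforchyn and Repov\v{s} \cite{NR} of the algebras for monads of lattice-valued possibility measures on compact spaces. We know of no earlier treatment of general semirings, even finite ones, beyond the profinite semimodules of \cite{Reggio,GPR}. The recent work of Lenke, Wittrock, Milius and Urbat \cite{LWMU} addresses a complementary question, that of presenting a given monad as a codensity monad. On the side of semigroups, the closest work concerns compact inverse Clifford semigroups. If their idempotents form a Lawson semilattice they embed in products of cones over groups, and are therefore quotients of semigroups with zero-dimensional semilattice, see \cite{BH,BP}. Our monoids need not be unions of groups, which is the main additional difficulty. Images of zero-dimensional compact semigroups were also studied by Lau \cite{Lau}, in connection with uniform structures. We have not been able to consult that paper, and we claim no priority for the use of entourages which are subsemigroups.

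\medskip
In Section \ref{s:monoids} we prove the structure theorem on which the paper rests: the Lawson property of the idempotents propagates to the whole monoid, in a uniform way. In Section \ref{s:measures} we apply it to integration on Boolean spaces. Section \ref{s:main} deals with arbitrary compact Hausdorff spaces and contains the main result. The applications to discrete semirings are given in Section \ref{s:discrete}.

\section{Compact monoids and their idempotents}\label{s:monoids}
This section concerns only the additive structure of semimodules. Its aim is Theorem \ref{t:small}, which allows us to compare two sums term by term, however long they are. Throughout the paper, compact spaces are Hausdorff, monoids are Abelian and written additively, and operations are jointly continuous. A \emph{quotient} of a compact algebra is a compact algebra which is its image under a continuous homomorphism.

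\subsection{Lawson monoids: definitions and examples}
We recall some classical facts about a compact monoid $M$, see \cite[Vol.~1]{CHK}. The idempotents form a closed submonoid $E(M)$, which is a join-semilattice for the order given by $e\leq f\Leftrightarrow e+f=f$. Every closed submonoid of $E(M)$ has a largest element. For $a\in M$, the closure $\Gamma(a)$ of $\{na\mid n\geq 1\}$ contains exactly one idempotent, which we denote by $\omega a$. The cluster points of the sequence $(na)$ form a compact group with identity $\omega a$, and this group contains $a+\omega a$. In particular,
\begin{equation}\label{eq:inverse}
\text{for every $a\in M$ there is $w\in M$ such that $a+w=\omega a$.}
\end{equation}
By uniqueness, $\omega$ commutes with continuous homomorphisms. Applying this to the addition and the projections $M\times M\to M$ gives $\omega(a+b)=\omega a+\omega b$. For $e\in E(M)$, put
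\[
M_e=\{a\in M\mid \omega a\leq e\} \quad\text{and}\quad H_e=\{a\in M\mid \omega a=e,\ a+e=a\}.
\]
Then $H_e$ is a compact group, the largest subgroup of $M$ with identity $e$, and $a\mapsto a+e$ is a continuous homomorphism from the submonoid $M_e$ to $H_e$.

The next lemma says that a sum with many terms close to $d$ tends to absorb $\omega d$.
\begin{lemma}\label{l:absorb}
Let $M$ be a compact monoid, and let $a,d\in M$ satisfy $a+\omega d\neq a$. There are $n\geq 1$ and open neighbourhoods $N$ of $a$ and $G$ of $d$ such that no finite sum with $n$ or more terms in $G$ has its value in $N$.
\end{lemma}
\begin{proof}
The set $\{x\in M\mid a\in x+M\}$ is closed and does not contain $\omega d$. Hence it omits $nd$ for some $n\geq1$. Choose disjoint open sets $N$ and $N'$ containing, respectively, $a$ and the compact set $nd+M$. Since $M$ is compact, $d$ has an open neighbourhood $G$ such that $G+\cdots+G+M\subseteq N'$, where $G$ occurs $n$ times.
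\end{proof}

A compact semilattice is \emph{Lawson} if each of its points has a neighbourhood basis consisting of sets closed under binary joins. We shall use the following results of Lawson \cite{Lawson69}, see also \cite[Section VI-3]{Compendium} and \cite[Vol.~2, Chapter 2]{CHK}.
\begin{theorem}\label{t:lawson}
A compact semilattice is Lawson if, and only if, its points are separated by the continuous maps into $[0,1]$ which preserve binary joins. Compact semilattices on Boolean spaces are Lawson, and so are products, closed subsemilattices and quotients of Lawson semilattices.\qed
\end{theorem}

\begin{definition}\label{d:lawson}
A compact monoid $M$ is a \emph{Lawson monoid} if
\begin{itemize}
\item[(L1)] the map $\omega\colon M\to M$ is continuous;
\item[(L2)] each group $H_e$ is totally disconnected, or equivalently profinite;
\item[(L3)] $E(M)$ is a Lawson semilattice.
\end{itemize}
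A compact semiring, or a compact semimodule over a compact semiring, is \emph{Lawson} if its additive monoid satisfies (L3).
\end{definition}
The two uses of the word agree, because for semimodules the first two conditions are automatic.
\begin{lemma}\label{l:automatic}
Let $M$ be a compact monoid. If there is a net $(n_i)$ of positive integers such that $n_ia\to\omega a$ uniformly in $a\in M$, then $M$ satisfies \textup{(L1)} and \textup{(L2)}. Such a net exists whenever $M$ is a compact semimodule over a compact semiring.
\end{lemma}
\begin{proof}
Condition (L1) holds because $\omega$ is a uniform limit of continuous maps. Let $\chi$ be a continuous character of $H_e$. The subgroups $n_iH_e$ are eventually contained in any given neighbourhood of $e$, and the circle has no small subgroups. So $\chi$ is trivial on some $n_iH_e$, and therefore has finite image. As characters separate the points of a compact Abelian group, (L2) follows.

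If $M$ is a compact $S$-semimodule, choose $(n_i)$ with $n_i1\to\omega 1$ in $S$. By joint continuity and compactness, $n_ia\to(\omega 1)a$ uniformly. Further, $(\omega1)a=\omega a$ because $s\mapsto sa$ is a continuous homomorphism.
\end{proof}
If $p\colon M\to Q$ is a quotient map then $E(Q)=p(E(M))$, since $p$ commutes with $\omega$. Thus, by Theorem \ref{t:lawson}, Lawson semimodules are closed under products, closed subsemimodules and quotients.
\begin{example}
All profinite semirings are Lawson. So are the real tropical semiring $([0,\infty],\min,+)$ and the semirings $([0,1],\max,\ast)$, for $\ast$ a continuous triangular norm. Products, closed subsemirings and matrix semirings yield further examples, which in general are neither profinite nor idempotent.
\end{example}
Lawson monoids satisfy a form of Urysohn's lemma. From now on, $[0,1]$ is a monoid under $\max$.
\begin{lemma}\label{l:urysohn}
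Let $M$ be a Lawson monoid, $e\in E(M)$, and $O$ an open set containing $M_e$. There is a continuous homomorphism $h\colon M\to[0,1]$ which equals $0$ on $M_e$ and $1$ outside $O$.
\end{lemma}
\begin{proof}
If $a\notin O$ then $\omega a+e\neq e$. By Theorem \ref{t:lawson} there is a continuous map $\phi\colon E(M)\to[0,1]$ preserving binary joins, with $\phi(\omega a)>\phi(e)$. Then $x\mapsto\max(\phi(\omega x)-\phi(e),0)$ is a continuous homomorphism which vanishes on $M_e$ and is positive at $a$. By compactness, the maximum $h'$ of finitely many such maps is bounded below on $M\setminus O$ by some $c>0$. Take $h=\min(h'/c,1)$.
\end{proof}

\subsection{Small submonoids around the diagonal}
Fix a Lawson monoid $M$, and write $\Delta$ for the diagonal of $M\times M$. For $V\subseteq M\times M$, let $\gen{V}$ be the submonoid generated by $V$, and set
\[
T=\bigcap\big\{\cl{\gen{V}}\mid V \text{ is a closed neighbourhood of }\Delta\big\}.
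\]
We will prove that $T=\Delta$. The first step deals with the groups $H_e$, and is akin to the embeddings into cones used in \cite{BH,BP}.
\begin{lemma}\label{l:group}
If $e\in E(M)$ and $(u,v)\in T\cap(M_e\times M_e)$, then $u+e=v+e$.
\end{lemma}
\begin{proof}
By (L2), it suffices to show that $\chi(u+e)=\chi(v+e)$ for every continuous homomorphism $\chi$ from $H_e$ to a finite group. The set $M_e$ is closed by (L1). The fibres of the homomorphism $x\mapsto\chi(x+e)$ on $M_e$ are thus finitely many disjoint compact sets, and so this homomorphism extends to a locally constant function $\chi'$ on an open set $O'\supseteq M_e$. The set
\[
\{(x,y)\in O'\times O'\mid x+y\in O' \text{ and } \chi'(x+y)=\chi'(x)+\chi'(y)\}
\]
is open and contains $M_e\times M_e$. By compactness it contains $O\times O$ for some open $O\supseteq M_e$. Let $h$ be given by Lemma \ref{l:urysohn}. Then $\chi'$ is a homomorphism on the open submonoid $\{h<1\}$. Consider
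\[
V=\{(x,y)\mid h(x),h(y)>\tfrac12\}\ \cup\ \{(x,y)\mid h(x),h(y)<1 \text{ and } \chi'(x)=\chi'(y)\}.
\]
The first set is an ideal of $M\times M$ and the second is a submonoid. So $V$ is an open submonoid containing $\Delta$, and $(u,v)\in\cl V$. Therefore $V$ meets the open neighbourhood
\[
\{(x,y)\mid h(x),h(y)<\tfrac12,\ \chi'(x)=\chi'(u),\ \chi'(y)=\chi'(v)\}
\]
of $(u,v)$. This forces $\chi'(u)=\chi'(v)$.
\end{proof}
The second step reduces an arbitrary element of $T$ to the previous situation.
\begin{lemma}\label{l:split}
Let $t\in T$, and let $e$ be the largest idempotent of $M$ such that $t+(e,e)=t$. Then
\[
t\in\Delta+\big(T\cap(M_e\times M_e)\big).
\]
\end{lemma}
\begin{proof}
We use twice the fact that direct images under a continuous map between compact spaces preserve codirected intersections of closed sets.

Let $h\colon M\to[0,1]$ be a continuous homomorphism vanishing on $M_e$, and consider the closed submonoid
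\[
W_h=\{(x,y)\mid h(x),h(y)\leq\tfrac12\}.
\]
If $d=(x,x)$ belongs to the compact set $C=\Delta\setminus\operatorname{int}W_h$, then $\omega x\not\leq e$ and hence $t+\omega d\neq t$. Apply Lemma \ref{l:absorb} in $M\times M$ to $t$ and each such $d$, and extract a finite cover of $C$. By the pigeonhole principle we obtain an open set $G\supseteq C$, an open neighbourhood $N$ of $t$ and an integer $m\geq1$ such that every finite sum with value in $N$ has at most $m$ terms in $G$.

The set $G\cup W_h$ is a neighbourhood of $\Delta$. Let $V$ be a closed neighbourhood of $\Delta$ contained in it. Separating the terms which lie in $G$ from the others, and padding with zeros, we get
\[
N\cap\gen V\ \subseteq\ \underbrace{V+\cdots+V}_{m}+\big(\cl{\gen V}\cap W_h\big).
\]
The right-hand side is closed, so it contains $t$. Intersecting over all such $V$ gives $t\in\Delta+(T\cap W_h)$. Finally, the sets $W_h$ form a codirected family, since $W_h\cap W_{h'}=W_{\max(h,h')}$, and by Lemma \ref{l:urysohn} their intersection is $M_e\times M_e$. Intersecting over all $h$ yields the statement.
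\end{proof}
\begin{theorem}\label{t:small}
Let $M$ be a Lawson monoid. The diagonal of $M\times M$ has a basis of neighbourhoods which are submonoids of $M\times M$.
\end{theorem}
\begin{proof}
Let $(a,b)\in T$, and let $e$ be as in Lemma \ref{l:split}. Write $(a,b)=(c+u,c+v)$ with $(u,v)\in T\cap(M_e\times M_e)$. By Lemma \ref{l:group},
\[
a=a+e=c+u+e=c+v+e=b+e=b.
\]
Thus $T=\Delta$. By compactness, every neighbourhood of $\Delta$ contains one of the sets $\cl{\gen V}$.
\end{proof}
We shall use this together with the fact that the neighbourhoods of the diagonal of a compact space are the entourages of its unique compatible uniformity, which is complete.

\section{Algebras of measures with values in compact semirings}\label{s:measures}
In this section we determine the compact semimodules in which one can integrate against measures on Boolean spaces. We then show that the condition we find is a real restriction, unless the semiring is a ring. We fix a compact semiring $S$. The following notion is taken from \cite[Definition 3.3]{Reggio}.
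\begin{definition}
Let $X$ be a Boolean space, and $B$ its algebra of clopens. A \emph{measure} on $X$ is a map $\mu\colon B\to S$ such that $\mu(\emptyset)=0$ and $\mu(a\cup b)=\mu(a)+\mu(b)$ for all disjoint $a,b\in B$. We write $\M(X,S)$ for the set of measures, with the pointwise operations and the topology induced by $S^B$.
\end{definition}
Being a closed subsemimodule of $S^B$, $\M(X,S)$ is a compact $S$-semimodule, and it is Lawson if $S$ is. The map $\delta\colon X\to\M(X,S)$ sending $x$ to the Dirac measure $\delta_x$ is continuous. A \emph{tagged partition} $\Pi$ is a finite partition of $X$ into non-empty clopens $b$, each with a chosen point $x_b\in b$. We preorder tagged partitions by refinement, ignoring the tags. For any measure $\mu$, the measure
\begin{equation}\label{eq:approx}
\mu_\Pi=\sum_{b\in\Pi}\mu(b)\,\delta_{x_b}
\end{equation}
agrees with $\mu$ on unions of blocks of $\Pi$. Hence $\mu_\Pi\to\mu$ (cf.\ \cite[Lemma 3.9]{Reggio}), and a continuous homomorphism from $\M(X,S)$ to a compact semimodule is determined by its values on the Dirac measures.

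\begin{theorem}\label{t:integration}
Let $S$ be a compact semiring, and $M$ a compact $S$-semimodule. The following are equivalent.
\begin{enumerate}
\item $M$ is Lawson.
\item For every Boolean space $X$ and continuous map $f\colon X\to M$, there is a \textup{(}necessarily unique\textup{)} continuous homomorphism of $S$-semimodules $I\colon\M(X,S)\to M$ such that $I\circ\delta=f$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume $M$ is Lawson. Each tagged partition $\Pi$ defines a continuous homomorphism
\[
I_\Pi\colon\M(X,S)\to M,\quad \mu\mapsto\sum_{b\in\Pi}\mu(b)f(x_b).
\]
Let $V$ be a submonoid of $M\times M$ which is a neighbourhood of the diagonal. Since $S$ is compact, the pairs $(x,x')$ such that $(sf(x),sf(x'))\in V$ for all $s\in S$ form a neighbourhood of the diagonal of $X$. This neighbourhood contains $\bigcup_{b\in\Pi_0}b\times b$ for some clopen partition $\Pi_0$. If $\Pi$ and $\Pi'$ refine $\Pi_0$ and have tags $x_b$ and $x'_{b'}$, then for every measure $\mu$
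\[
\big(I_\Pi(\mu),I_{\Pi'}(\mu)\big)=\sum_{b\cap b'\neq\emptyset}\big(\mu(b\cap b')f(x_b),\ \mu(b\cap b')f(x'_{b'})\big),
\]
where $b\in\Pi$ and $b'\in\Pi'$. Each term lies in $V$, and so does the sum. By Lemma \ref{l:automatic} and Theorem \ref{t:small}, $V$ can be taken arbitrarily small. The net $(I_\Pi)$ is thus uniformly Cauchy, and its limit $I$ is a continuous homomorphism. Also, $(I_\Pi(\delta_x),f(x))\in V$ whenever $\Pi$ refines $\Pi_0$, so that $I(\delta_x)=f(x)$.

Conversely, assume item 2. Choose a Boolean space $X$ and a continuous map $f\colon X\to M$ with image $E(M)$. For instance, $X$ may be the Stone-\v{C}ech compactification of the set $E(M)$. The measures with values in $\{0,\omega1\}$ form a compact semilattice $L$ on a Boolean space. It contains each $\omega\delta_x$, and $I(\omega\delta_x)=\omega f(x)=f(x)$. Hence $E(M)=I(L)$, which is Lawson by Theorem \ref{t:lawson}.
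\end{proof}
\begin{corollary}\label{c:free}
Let $S$ be a Lawson semiring. For every Boolean space $X$, $\M(X,S)$ is the free Lawson $S$-semimodule on $X$. The Lawson $S$-semimodules are exactly the quotients of the algebras $\M(X,S)$.
\end{corollary}
\begin{proof}
The first assertion is immediate. For the second, recall that quotients of Lawson semimodules are Lawson, and that every compact space is a continuous image of a Boolean space.
\end{proof}

In the rest of the section we decide when `Lawson' can be replaced by `compact' in the first assertion. The first compact semilattice without small subsemilattices is due to Lawson \cite{Lawson70}. The next construction follows his idea of using larger and larger finite blocks, on which a notion of size almost preserves joins. Here $\ell^p$-norms provide the notion of size, and also control the scalar multiplication. Partition $\N$ into finite sets $B_1,B_2,\ldots$ such that $B_i$ has $i^i$ elements.
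\begin{lemma}\label{l:bad}
Let $S$ be a Lawson semiring which is not a ring. There are a compact $S$-semimodule $M$, a sequence $(z_n)$ converging to $0$ in $M$, and a continuous map $\psi\colon M\to[0,1]$ such that $\psi(0)=0$ and $\psi(\sum_{n\in B_i}z_n)=1$ for all $i$.
\end{lemma}
\begin{proof}
Since $1$ has no additive inverse, $\omega 1\neq0$ by \eqref{eq:inverse}. Lemma \ref{l:urysohn}, with $e=0$, gives a continuous monoid homomorphism $h\colon (S,+)\to[0,1]$ such that $h(1)=1$. Let $F$ be the semimodule of finitely supported sequences in $S$, with standard basis $(z_n)$. For $a\in F$ and $i,k\geq 1$, define numbers in $[0,1]$ by
\[
\phi_i(a)=\Big(i^{-i}\sum_{n\in B_i}h(a_n)^i\Big)^{1/i}\quad\text{and}\quad\psi_k(a)=\max_{i\geq k}\phi_i(a),
\]
where the sum is the usual sum of real numbers. Since $h$ turns sums into maxima,
\begin{equation}\label{eq:almost}
\max(\phi_i(a),\phi_i(b))\leq\phi_i(a+b)\leq 2^{1/i}\max(\phi_i(a),\phi_i(b)).
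\end{equation}
The formula $\rho(r,r')=\sup_{s\in S}|h(rs)-h(r's)|$ defines a continuous pseudometric on $S$, and by Minkowski's inequality
\begin{equation}\label{eq:lipschitz}
|\psi_k(ra)-\psi_k(r'a)|\leq\rho(r,r').
\end{equation}
Give $F$ the initial uniformity for the coordinates $a\mapsto a_n$ and the maps $a\mapsto\psi_k(ra)$, where $k\geq1$ and $r\in S$. It is Hausdorff and totally bounded, so its completion $M$ is compact.

We claim that the operations of $F$ are uniformly continuous. Only their composites with the maps $\psi_k(r\,\cdot)$ need checking. By \eqref{eq:almost}, for $m>k$ the number $\psi_k(r(a+b))$ differs by at most $2^{1/m}-1$ from
\[
\max\{\phi_k(ra+rb),\ldots,\phi_{m-1}(ra+rb),\ \psi_m(ra),\ \psi_m(rb)\}.
\]
This expression is uniformly continuous in $(a,b)$, as each $\phi_i(ra+rb)$ is a continuous function of finitely many coordinates. Letting $m\to\infty$ settles the case of addition. Next, given $\epsilon>0$, choose $r_1,\ldots,r_l$ which are $\epsilon$-dense in $(S,\rho)$. By \eqref{eq:lipschitz},
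\[
|\psi_k(rsa)-\psi_k(rs'a')|\leq 2\epsilon+\max_j|\psi_k(r_ja)-\psi_k(r_ja')|+\rho(rs,rs'),
\]
which settles the case of scalar multiplication.

The operations therefore extend to $M$, making it a compact $S$-semimodule. For $n\in B_i$ we have $\psi_k(rz_n)\leq 1/i$ for all $k$ and $r$, and each coordinate of $z_n$ is eventually $0$. Hence $z_n\to0$. The continuous extension $\psi$ of $\psi_1$ has the required values.
\end{proof}
\begin{theorem}\label{t:dichotomy}
Let $S$ be a Lawson semiring, and $X$ a Boolean space. Then $\M(X,S)$ is the free compact $S$-semimodule on $X$ if, and only if, $X$ is finite or $S$ is a ring.
\end{theorem}
\begin{proof}
If $X$ is finite, any map $f$ from $X$ to a compact semimodule has the extension $\mu\mapsto\sum_x\mu(\{x\})f(x)$. If $S$ is a ring, $0$ is the only idempotent of any $S$-semimodule, and Corollary \ref{c:free} applies.

Suppose $X$ is infinite and $S$ is not a ring, and take $M$, $(z_n)$ and $\psi$ as in Lemma \ref{l:bad}. Choose pairwise disjoint non-empty clopens $b_n$ and points $x_n\in b_n$, for $n\in\N$. Let $f\colon X\to M$ be equal to $z_n$ on $b_n$, and to $0$ outside $U=\bigcup_n b_n$. This map is continuous because $z_n\to0$. Assume it extends to a continuous homomorphism $I\colon\M(X,S)\to M$, and let $\mu$ be a cluster point of the sequence of measures $\sum_{n\in B_i}\delta_{x_n}$. Then $\psi(I(\mu))=1$.

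On the other hand, a clopen contained in $U$ meets only finitely many $b_n$, so $\mu$ vanishes on it. If the tags of a partition $\Pi$ are chosen outside $U$ whenever possible, the measure in \eqref{eq:approx} satisfies $I(\mu_\Pi)=0$. Thus $I(\mu)=0$, a contradiction.
\end{proof}

\section{The case of compact Hausdorff spaces: the main result}\label{s:main}
We now fix a Lawson semiring $S$ and an arbitrary compact space $X$. Since $X$ may have too few clopens, we measure all of its subsets. Write $\beta|X|$ for the Boolean space of ultrafilters on the underlying set of $X$. In this section a \emph{measure} is an element of $\M(\beta|X|,S)$, i.e.\ a finitely additive map $\Pow(X)\to S$. The topology of $X$ enters through the following notion, modelled on the couplings of optimal transport.
\begin{definition}\label{d:adjacent}
A \emph{coupling} of two measures $\mu$ and $\nu$ is a map $\gamma\colon\Pow(X)\times\Pow(X)\to S$ which is a measure in each variable, and satisfies $\gamma(A,X)=\mu(A)$ and $\gamma(X,B)=\nu(B)$ for all $A,B\subseteq X$. It is \emph{infinitesimal} if
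\[
\gamma(A,B)=0\quad\text{whenever}\quad\cl A\cap\cl B=\emptyset.
\]
If an infinitesimal coupling exists, we say that $\mu$ and $\nu$ are \emph{adjacent} and write $\mu\frown\nu$. We denote by $\sim$ the transitive closure of $\frown$, and set
\[
\R(X,S)=\M(\beta|X|,S)/{\sim}.
\]
\end{definition}
One may think of $\gamma(A,B)$ as the mass moved from $A$ to $B$. Adjacency is symmetric, and it is reflexive in view of the coupling $(A,B)\mapsto\mu(A\cap B)$. The infinitesimal couplings form a closed subsemimodule of $S^{\Pow(X)\times\Pow(X)}$, so $\frown$ is a closed subsemimodule of $\M(\beta|X|,S)^2$. It follows that $\sim$ is a congruence. The difficulty is to show that it is closed, and we do so by bounding the length of chains of adjacent measures.

We start with an invariant. For a measure $\mu$ and a point $x\in X$, let
\[
d_\mu(x)=\max\{e\in E(S)\mid \mu(U)+e=\mu(U)\text{ for every neighbourhood $U$ of $x$}\}.
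\]
The maximum exists because the set is a closed submonoid of $E(S)$. For idempotent $S$, this is the analogue of the density function in \cite[Section 5]{Reggio}.
\begin{lemma}\label{l:density}
Let $\mu$ be a measure, and $x\in X$.
\begin{enumerate}
\item If $\mu\frown\nu$, then $d_\mu(x)=d_\nu(x)$.
\item For every open set $O\supseteq S_{d_\mu(x)}$ there is a neighbourhood $U$ of $x$ such that $\mu(A)\in O$ whenever $A\subseteq U$ and $x\notin\cl A$.
\end{enumerate}
\end{lemma}
\begin{proof}
For item 1, let $\gamma$ be an infinitesimal coupling of $\mu$ and $\nu$. Given a neighbourhood $U$ of $x$, choose a neighbourhood $N$ of $x$ with $\cl N\subseteq\operatorname{int}U$. Then $\gamma(N,X\setminus U)=0$, whence $\nu(U)=\mu(N)+\gamma(X\setminus N,U)$. So $\nu(U)$ absorbs $d_\mu(x)$. This shows $d_\mu(x)\leq d_\nu(x)$, and equality follows by symmetry.

For item 2, let $C_U$ be the closure of $\{\mu(A)\mid A\subseteq U,\ x\notin\cl A\}$. These sets form a codirected family as $U$ ranges over the neighbourhoods of $x$. By compactness, it is enough to show that any $s$ in their intersection satisfies $\omega s\leq d_\mu(x)$. Fix a neighbourhood $U$ of $x$. For every open $G\ni s$ we can choose recursively sets $A_1,A_2,\ldots$ such that
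\[
A_{j}\subseteq U\setminus(\cl{A_1}\cup\cdots\cup\cl{A_{j-1}}),\quad x\notin\cl{A_j}\quad\text{and}\quad\mu(A_j)\in G.
\]
Thus $\mu(U)$ can be written as a finite sum with arbitrarily many terms in $G$. By Lemma \ref{l:absorb}, $\mu(U)+\omega s=\mu(U)$, as required.
\end{proof}
The next proof uses partitions subordinate to a gauge, as in the Henstock-Kurzweil integral. By the lemma, the gauge can be chosen so that the mass leaving each block is almost absorbed by the mass of that block. It can then be subtracted, up to a small error, and this allows consecutive displacements to be merged.
\begin{proposition}\label{p:three}
If $\mu\sim\nu$, there are measures $\mu'$ and $\nu'$ such that $\mu\frown\mu'\frown\nu'\frown\nu$. In particular, the congruence $\sim$ is closed.
\end{proposition}
\begin{proof}
Let $\mu=\mu_0\frown\mu_1\frown\cdots\frown\mu_n=\nu$, and let $\gamma_k$ be an infinitesimal coupling of $\mu_{k-1}$ and $\mu_k$. By Lemma \ref{l:density} the function $d=d_{\mu_k}$ does not depend on $k$. Fix a neighbourhood $V$ of the diagonal of $X$, and a submonoid $\Theta$ of $S\times S$ which is a neighbourhood of the diagonal.

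We first choose a partition of $X$. For $x\in X$, the set
\[
O_x=\{s\in S\mid (d(x)+\omega s,\,d(x))\in\operatorname{int}\Theta\}
\]
is open and contains $S_{d(x)}$. Let $h_x$ be the corresponding map from Lemma \ref{l:urysohn}, and $J_x=\{h_x<1\}$. Then $J_x$ is open, $S_{d(x)}\subseteq J_x\subseteq O_x$, and a finite sum lies in $J_x$ precisely when all its terms do. By Lemma \ref{l:density} there is an open $U_x\ni x$ such that $\cl{U_x}\times\cl{U_x}\subseteq V$ and
\begin{equation}\label{eq:gauge}
\mu_k(A)\in J_x\quad\text{whenever}\quad 0\leq k\leq n,\ A\subseteq U_x\text{ and }x\notin\cl A.
\end{equation}
Take a finite set $F\subseteq X$ with $X=\bigcup_{x\in F}U_x$. There is a partition $(P_x)_{x\in F}$ of $X$ in which each $P_x$ is a neighbourhood of $x$ contained in $U_x$. Indeed, start from small pairwise disjoint neighbourhoods of the points of $F$, and assign each remaining point to some $x\in F$ for which it lies in $U_x$.

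Next we define a matrix $g\colon F\times F\to S$. For $x\neq y$ in $F$, put
\[
g(x,y)=\sum_{k=1}^n\gamma_k(P_x,P_y),\qquad\text{and let}\qquad u_x=\sum_{y\neq x}g(x,y),\quad v_x=\sum_{y\neq x}g(y,x).
\]
If $y\neq x$ then $x\notin\cl{P_y}$, so $x$ has a neighbourhood $N$ with $\cl N\cap\cl{P_y}=\emptyset$. Hence $\gamma_k(P_x,P_y)=\gamma_k(P_x\setminus N,P_y)$ is a summand of $\mu_{k-1}(P_x\setminus N)$. By \eqref{eq:gauge} it lies in $J_x$, and therefore $u_x\in J_x\subseteq O_x$. Since $\mu_k(P_x)$ absorbs $d(x)$, adding $(\mu_k(P_x),\mu_k(P_x))$ to $(d(x)+\omega u_x,d(x))$ gives
\begin{equation}\label{eq:close}
\big(\mu_k(P_x)+\omega u_x,\ \mu_k(P_x)\big)\in\Theta\quad\text{for }0\leq k\leq n.
\end{equation}
Further, for $1\leq k\leq n$ we have
\[
\mu_k(P_x)+\sum_{y\neq x}\gamma_k(P_x,P_y)=\mu_{k-1}(P_x)+\sum_{y\neq x}\gamma_k(P_y,P_x),
\]
because both sides are the sum of the $\gamma_k(P_y,P_z)$ over the pairs $(y,z)$ with $y=x$ or $z=x$. Applying these identities in succession yields $\nu(P_x)+u_x=\mu(P_x)+v_x$. By \eqref{eq:inverse}, pick $w_x$ with $u_x+w_x=\omega u_x$, and define the diagonal entries by $g(x,x)=\mu(P_x)+w_x$. Then
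\begin{equation}\label{eq:sums}
\sum_{y\in F}g(x,y)=\mu(P_x)+\omega u_x\quad\text{and}\quad\sum_{y\in F}g(y,x)=\nu(P_x)+\omega u_x.
\end{equation}

Now consider the following three maps, each of which is a measure in both variables:
\[
\alpha_1(A,B)=\sum_{x\in F\cap B}\mu(A\cap P_x),\qquad
\alpha_2(A,B)=\sum_{\substack{x\in F\cap A\\ y\in F\cap B}}g(x,y),\qquad
\alpha_3(A,B)=\sum_{x\in F\cap A}\nu(P_x\cap B).
\]
If $g(x,y)\neq0$ then $\cl{P_x}\cap\cl{P_y}\neq\emptyset$, whence $(x,y)\in V\circ V$. So all three maps vanish at $(A,B)$ whenever $A\times B$ is disjoint from $V\circ V$. For all $A\subseteq X$ we have $\alpha_1(A,X)=\mu(A)$ and $\alpha_3(X,A)=\nu(A)$. Moreover, since $\Theta$ is a submonoid, \eqref{eq:close} and \eqref{eq:sums} give
\[
\big(\alpha_2(A,X),\alpha_1(X,A)\big)\in\Theta\quad\text{and}\quad\big(\alpha_2(X,A),\alpha_3(A,X)\big)\in\Theta.
\]

The triples $(\alpha_1,\alpha_2,\alpha_3)$ form a net, indexed by the pairs $(V,\Theta)$, in a power of the compact space $S$. Let $(\alpha_1^*,\alpha_2^*,\alpha_3^*)$ be a cluster point. Each $\alpha_i^*$ is a measure in both variables. It is infinitesimal because, if $\cl A\cap\cl B=\emptyset$, then $A\times B$ misses $V\circ V$ for all sufficiently small $V$. By Theorem \ref{t:small} the neighbourhoods $\Theta$ are arbitrarily small, so $\alpha_1^*(X,-)=\alpha_2^*(-,X)$ and $\alpha_2^*(X,-)=\alpha_3^*(-,X)$. These are the desired measures $\mu'$ and $\nu'$.

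Finally, a composite of three closed relations on a compact space is closed.
\end{proof}

By the proposition, $\R(X,S)$ is compact Hausdorff in the quotient topology. Its operations are continuous, because finite products of continuous surjections between compact spaces are quotient maps. Being a quotient of $\M(\beta|X|,S)$, it is a Lawson $S$-semimodule. Let $\eta\colon X\to\R(X,S)$ send $x$ to the class of $\delta_x$. We can now prove our main result.
\begin{theorem}\label{t:main}
Let $S$ be a Lawson semiring, e.g.\ a finite or profinite one, and let $X$ be a compact Hausdorff space. Then $\R(X,S)$ is the free Lawson $S$-semimodule on $X$. That is, $\eta$ is continuous, and every continuous map $f$ from $X$ to a Lawson $S$-semimodule $M$ is of the form $g\circ\eta$ for a unique continuous homomorphism $g\colon\R(X,S)\to M$.

If $X$ is Boolean, restricting measures to clopens induces an isomorphism $\R(X,S)\cong\M(X,S)$.
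\end{theorem}
\begin{proof}
Let $q\colon\beta|X|\to X$ send an ultrafilter to its limit, and let $p\colon\M(\beta|X|,S)\to\R(X,S)$ be the quotient map. For any ultrafilter $y$, the map $(A,B)\mapsto\delta_y(A)\delta_{q(y)}(B)$ is an infinitesimal coupling of $\delta_y$ and $\delta_{q(y)}$. Hence $\eta\circ q=p\circ\delta$. As $q$ is a quotient map, $\eta$ is continuous.

By Theorem \ref{t:integration} there is a unique continuous homomorphism $I\colon\M(\beta|X|,S)\to M$ with $I\circ\delta=f\circ q$. A continuous homomorphism $g$ satisfies $g\circ\eta=f$ if, and only if, $g\circ p=I$. It is thus enough to show that $I(\mu)=I(\nu)$ whenever there is an infinitesimal coupling $\gamma$ of $\mu$ and $\nu$. Let $\Pi$ be a finite partition of the set $X$. For each pair $(A,B)$ of blocks whose closures meet, choose ultrafilters $y_{AB}\ni A$ and $z_{AB}\ni B$ with the same limit. Summing over these pairs, put
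\[
\mu^\Pi=\sum\gamma(A,B)\,\delta_{y_{AB}}\quad\text{and}\quad\nu^\Pi=\sum\gamma(A,B)\,\delta_{z_{AB}}.
\]
Then $I(\mu^\Pi)=I(\nu^\Pi)$. Since $\gamma$ vanishes on all other pairs of blocks, $\mu^\Pi$ and $\nu^\Pi$ agree with $\mu$ and $\nu$, respectively, on the blocks of $\Pi$. So they converge to $\mu$ and $\nu$ as $\Pi$ is refined, and $I(\mu)=I(\nu)$.

If $X$ is Boolean, take $M=\M(X,S)$ and $f=\delta$. Then $I$ is the restriction to clopens, and $g$ is an isomorphism by Corollary \ref{c:free} and the uniqueness of free objects.
\end{proof}
\begin{remark}
For $S$ profinite and $X$ Boolean, $\M(X,S)$ is profinite. Restricting the universal property to profinite semimodules, we recover \cite[Theorems 3.10 and 4.1]{Reggio}. For $S=\two$ the free Lawson semilattice on $X$ is the Vietoris hyperspace \cite{Wyler}, which is therefore isomorphic to $\R(X,\two)$.

Whenever $S$ is not a ring, $\eta$ is an embedding. Indeed, $\delta_x\sim\delta_{x'}$ implies $(\omega1)\delta_x\sim(\omega1)\delta_{x'}$, and the invariant $d$ of $(\omega1)\delta_x$ equals $\omega1\neq0$ at $x$ and $0$ elsewhere. In particular, for every such $S$ there are Lawson semimodules which are not profinite.
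\end{remark}
We close the section by showing that the number three in Proposition \ref{p:three} is optimal.
\begin{example}\label{ex:three}
Let $S$ be the five-element subsemiring of $\two\times\two\times\Z/2$ consisting of $(1,1,1)$ and the four triples with last coordinate $0$. Let $X=[0,1]$, and let $Q$ be its set of rational points. For $A,B\subseteq X$, let $t(A,B)\in\two$ be $1$ precisely when $\cl A\cap\cl B\neq\emptyset$. Then
\[
(A,B)\mapsto\big(t(A\cap Q,B),\ t(A\setminus Q,B),\ 0\big)
\]
is an infinitesimal coupling of two measures $\lambda$ and $\lambda'$. Here $\lambda(A)$ records whether $A$ meets $Q$ and whether it meets $X\setminus Q$, while $\lambda'(B)=(1,1,0)$ for all $B\neq\emptyset$. Next, the $\Z/2$-valued measures
\[
\sum_{i=0}^{m-1}\delta_{(i/m,\,(i+1)/m)}+\sum_{i=1}^{m-1}\delta_{(i/m,\,i/m)}
\]
on $X\times X$ have marginals $\delta_0$ and $\delta_1$. Evaluating them on rectangles and taking a cluster point as $m\to\infty$, we get an infinitesimal $\Z/2$-valued coupling $\kappa$. The triple $(t,t,\kappa)$ takes values in $S$, and is an infinitesimal coupling of $\lambda'+\delta_0$ and $\lambda'+\delta_1$. Therefore
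\[
\lambda+\delta_0\ \frown\ \lambda'+\delta_0\ \frown\ \lambda'+\delta_1\ \frown\ \lambda+\delta_1.
\]
However, no measure $\xi$ is adjacent to both ends. To see this, let $x\in\{0,1\}$ and let $\gamma$ be an infinitesimal coupling of $\lambda+\delta_x$ and $\xi$. If $A$ is $Q\setminus\{x\}$ or $X\setminus Q$, one of the first two coordinates of $\gamma(A,X)$ is $0$. The same then holds for its summands $\gamma(A,B)$, whose last coordinate must thus be $0$. So $\xi([0,\frac12))$ has the same last coordinate as $\gamma(\{x\},[0,\frac12))$. This is $1$ if $x=0$, and $0$ if $x=1$.
\end{example}

\section{The case of discrete semirings: algebras for codensity monads}\label{s:discrete}
In this last section $S$ is an arbitrary semiring, with no topology. We write $\widehat S$ for its profinite completion, i.e.\ the inverse limit of its finite quotients. The forgetful functor from profinite $S$-semimodules to sets has a left adjoint, and we denote by $\overline{\mathbf S}$ the induced monad on $\Set$. This is the codensity monad of the forgetful functor from finite $S$-semimodules to sets. It is also the profinite monad that Boja\'nczyk \cite{Bojanczyk} associates with the semiring monad of $S$, cf.\ \cite[Remark 2.6 and Corollary 2.11]{Reggio}. Our aim is to describe all of its algebras.

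We begin with the free ones. The next statement removes the finiteness hypothesis from \cite[Theorem 4.1]{Reggio}. It is a routine consequence of Corollary \ref{c:free}, and could also be derived from \cite[Theorem 3.10]{Reggio}.
\begin{proposition}\label{p:discrete}
The profinite $S$-semimodules form a full subcategory of the category of Lawson $\widehat S$-semimodules. The free profinite $S$-semimodule on a Boolean space $X$ is $\M(X,\widehat S)$.
\end{proposition}
\begin{proof}
The action of $S$ on a finite semimodule is a homomorphism into a finite semiring of endomorphisms, so it extends uniquely to a jointly continuous action of $\widehat S$. As the image of $S$ is dense in $\widehat S$, continuous $S$-linear maps between compact $\widehat S$-semimodules are $\widehat S$-linear. Passing to inverse limits, each profinite $S$-semimodule becomes a compact $\widehat S$-semimodule in a unique way, and it is Lawson by Theorem \ref{t:lawson}. This proves the first assertion. The algebra $\M(X,\widehat S)$ is a closed subsemimodule of a product of finite $S$-semimodules, hence it is profinite. It is free by Corollary \ref{c:free}.
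\end{proof}
\begin{theorem}\label{t:algebras}
For every semiring $S$, the category of Eilenberg-Moore algebras for $\overline{\mathbf S}$ is isomorphic to the category of Lawson $\widehat S$-semimodules and continuous homomorphisms.
\end{theorem}
\begin{proof}
By Corollary \ref{c:free}, the forgetful functor $U$ from Lawson $\widehat S$-semimodules to sets has the left adjoint $A\mapsto\M(\beta A,\widehat S)$. By Proposition \ref{p:discrete}, this takes its values in the full subcategory of profinite $S$-semimodules. The induced monad is therefore $\overline{\mathbf S}$.

By Beck's theorem \cite[Theorem VI.7.1]{MacLane}, it remains to check that $U$ creates coequalisers of those pairs $M\rightrightarrows N$ which have a split coequaliser $p\colon N\to Q$ in $\Set$. Both $\widehat S$-semimodules and compact spaces \cite[Section 1.5]{Manes} are monadic over $\Set$. So $Q$ has a unique semimodule structure and a unique compact topology making $p$ a continuous homomorphism, and $p$ is a coequaliser in both categories. The operations of $Q$ are continuous because $p\times p$ and $\mathrm{id}_{\widehat S}\times p$ are quotient maps. Finally, $Q$ is Lawson because it is a quotient of $N$.
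\end{proof}
For $S=\two$ the monad $\overline{\mathbf S}$ is the filter monad, and we obtain the theorem of Day and Wyler. For $S=\N$ the algebras can be described without mentioning scalars.
\begin{theorem}\label{t:monoids}
For a compact Abelian monoid $M$, the following are equivalent.
\begin{enumerate}
\item The map $\omega$ is continuous, the subgroups of $M$ are totally disconnected, and $E(M)$ is Lawson.
\item The action of $\N$ extends to an action of $\widehat\N$ making $M$ a Lawson $\widehat\N$-semimodule.
\item $M$ is a quotient of a profinite Abelian monoid.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume item 1, i.e.\ that $M$ is a Lawson monoid. Multiplication by $n\in\N$ preserves every submonoid of $M\times M$, so the maps $a\mapsto na$ are uniformly equicontinuous by Theorem \ref{t:small}. By Ascoli's theorem, their closure $K$ in the space of continuous maps $M\to M$, with the topology of uniform convergence, is compact. Pointwise addition, composition and evaluation are jointly continuous. Hence $K$ is a compact semiring, and $M$ is a compact $K$-semimodule. The space $K$ embeds in $\prod_{a\in M}(\Gamma(a)\cup\{0\})$. Each factor consists of a closed subgroup of $H_{\omega a}$ together with isolated points, and so is totally disconnected. Thus $K$ is a topological semiring on a Boolean space, and every such semiring is profinite \cite[Proposition 7.2]{SZ}. The homomorphism $\N\to K$ then extends continuously to $\widehat\N$, which gives item 2.

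Item 2 implies item 3 by Corollary \ref{c:free}. Lastly, let $M$ be a quotient of a profinite monoid $P$. We have $n!\,a\to\omega a$ uniformly on $P$, because in each finite quotient $n!\,a=\omega a$ for all $a$ once $n$ is large. The convergence is then uniform on $M$ as well, and Lemma \ref{l:automatic} gives (L1) and (L2). The semilattice $E(M)$ is a quotient of $E(P)$, so it is Lawson by Theorem \ref{t:lawson}.
\end{proof}
\begin{remark}
None of the three conditions in item 1 can be omitted. The additive monoid $[0,\infty]$ fails only the first, the circle group only the second, and the semilattice of \cite{Lawson70} only the third.
\end{remark}

\end{document}
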